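\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak g}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}\newtheorem{note}{Note}}

\begin{document}

\par\noindent{\LARGE\bf Group Classification of Variable Coefficient\\ Reaction--Diffusion Equations\\ with Arbitrary Nonlinearities\par}

{\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{145mm}{\small
The group classification problem is solved for the nonlinear reaction--diffusion equations
$P(x,u)u_t=(g(x)A(u)u_x)_x+S(x,u)$ with all four coefficients arbitrary.
There are sixteen cases of Lie symmetry extension. They are listed both up to the equivalence group
and up to all point transformations, and are proved to be pairwise inequivalent.
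Every equation with an extension turns out to be equivalent to one of the form
$f(x)u_t=(g(x)A(u)u_x)_x+h(x)B(u)$. This yields the classification of the latter class,
a problem posed by Vaneeva, Popovych and Sophocleous, who treated $A=1$, $B=u^m$.
All admissible transformations are described, including those for the value $m=2$, which these authors left aside.
Real cases missing from their list for $m=2$ are supplied.
}\par\vspace{4mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In an inhomogeneous medium the capacity, the conductivity and the production rate depend on position
as well as on temperature or concentration. An equation modelling such a medium has, as a rule,
no Lie symmetry other than translations in time. Group classification identifies the exceptions,
for which time-dependent invariant solutions can be sought.

Vaneeva, Popovych and Sophocleous~\cite{VPS2009} classified the equations
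\begin{equation}\label{power}
f(x)u_t=(g(x)u_x)_x+h(x)u^m,\qquad m\ne0,1,
\end{equation}
up to point transformations, and described their admissible transformations for $m\ne2$
(theorems~10 and~11 and table~4 of the arXiv version). They ended by proposing the classification of the class
\begin{equation}\label{initial}
f(x)u_t=(g(x)A(u)u_x)_x+h(x)B(u),\qquad fgA\ne0.
\end{equation}
We solve this problem by classifying the still wider class
\begin{equation}\label{wide}
P(x,u)u_t=(g(x)A(u)u_x)_x+S(x,u),\qquad PgA\ne0.
\end{equation}

A number of subclasses have been classified before. The constant coefficient equations are due to
Ovsiannikov~\cite{Ovs} and Dorodnitsyn~\cite{Dor}. Class~\eqref{initial} was studied for power $A$ and $B$
in~\cite{VJPS2007,VPS2009} and for exponential $A$ and $B$ in~\cite{VPS2011,VPS2012}.
The equations $u_t=(A(u)u_x)_x+h(x)u$ and $u_t=u_{xx}+h(x)B(u)$ were treated in~\cite{fin} and~\cite{VZ},
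and radial equations recently in~\cite{SR}.
The closest earlier result is that of Bozhkov and Dimas~\cite{BD}, who classified $u_t=u_{xx}+F(x,u)$,
which is the semilinear part of~\eqref{wide}.
Much larger classes of evolution equations were classified in~\cite{BLZ,Mag,ZL} with respect to much larger groups.
Those lists do not say which of their members can be written as reaction--diffusion equations.
To our knowledge, neither~\eqref{initial} nor~\eqref{wide} has been classified.

We claim no priority for the semilinear normal forms, although we prove their completeness independently.
Most of the quasilinear normal forms also have representatives in the papers just cited.
What is new is that the list is exhaustive for the whole class~\eqref{wide} (theorem~\ref{T1}),
that all point equivalences are accounted for (theorems~\ref{T2} and~\ref{T3}),
and that the same list classifies~\eqref{initial} for arbitrary $A$ and $B$ (theorems~\ref{T4} and~\ref{T5}).
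Along the way we fill gaps in the tables of~\cite{VPS2009} and~\cite{VZ}.

Our starting point is the method of mappings between classes from~\cite{VPS2009}.
We map to a class whose equivalence group contains three arbitrary functions.
A symmetry can then be straightened, as in~\cite{ZL}, before any determining equation is integrated.

The paper is organized as follows. The imaged class is introduced in section~\ref{S2},
and its Lie symmetries are classified in section~\ref{S3}.
Section~\ref{S4} gives the classification up to point transformations, and section~\ref{S5} describes the admissible transformations.
In section~\ref{S6} we return to class~\eqref{initial}, and in section~\ref{S7} to class~\eqref{power} with $m=2$.

\section{Equivalence group and choice of the imaged class}\label{S2}

All functions are real and smooth. As usual in group classification, assertions are local and generic:
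an equation has a property if every open subset of its domain contains a box in the space of $(t,x,u)$ on which the property holds.
We therefore pass to a smaller box without comment when a function has to be nonzero,
or when the smaller box carries an additional relation between the coefficients or an additional symmetry.

The Kirchhoff substitution $\tilde u=\int A(u)\,du$ gives an equation with the coefficients
$E=P/(gA)$, $K=g_x/g$, $F=S/g$ below. Omitting tildes and discarding linear equations, we obtain the \emph{imaged class}
\begin{equation}\label{im}
E(x,u)u_t=u_{xx}+K(x)u_x+F(x,u),\qquad E\ne0,\quad (E_u,F_{uu})\ne(0,0).
\end{equation}
The nonlinear equations of class~\eqref{initial} are mapped, after renaming $f$, $h$ and $B$, onto the \emph{separable} equations
\begin{equation}\label{sep}
f(x)C(u)u_t=u_{xx}+K(x)u_x+h(x)B(u),\qquad h\ne0,
\end{equation}
of class~\eqref{im}, where $B$ may vanish. A preimage of~\eqref{sep} is obtained by taking $g=\exp\int K\,dx$ and the unknown $\int C\,du$.
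Since the substitution is a point transformation, it suffices to study~\eqref{im} and~\eqref{sep}.
A point transformation between two equations of a class is called \emph{admissible}.

\begin{lemma}\label{L1}
The admissible transformations of class~\eqref{im} are the transformations
$\tilde t=T(t)$, $\tilde x=X(t,x)$, $\tilde u=U=U^1(t,x)u+U^0(t,x)$ with $T_tX_xU^1\ne0$ for which
\begin{gather}
X_x^2\tilde E=T_tE,\qquad
X_x\tilde K=K+\frac{X_{xx}}{X_x}-2\frac{U^1_x}{U^1}-E\frac{X_t}{X_x},\label{trEK}\\
X_x^2\tilde F=U^1F+EU_t-U_{xx}-\Bigl(K-2\frac{U^1_x}{U^1}\Bigr)U_x.\label{trF}
\end{gather}
\end{lemma}

\begin{proof}
A point transformation between $(1+1)$-dimensional evolution equations of order at least two has $\tilde t=T(t)$~\cite{KS,Mag}.
Let $\tilde x=X(t,x,u)$, $\tilde u=U(t,x,u)$ and $\Delta=X_xU_u-X_uU_x\ne0$. In terms of total derivatives,
$\tilde u_{\tilde x}=\mathrm D_xU/\mathrm D_xX$ and $T_t\tilde u_{\tilde t}=\mathrm D_tU-\tilde u_{\tilde x}\mathrm D_tX$.
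The coefficient of $u_t$ in $\tilde u_{\tilde t}$ is $\Delta/(T_t\mathrm D_xX)$, and that of $u_{xx}$ in
$\tilde u_{\tilde x\tilde x}$ is $\Delta/(\mathrm D_xX)^3$.
Substitute into the target equation and eliminate $u_t$. The coefficient of $u_{xx}$ gives
$\tilde E(\mathrm D_xX)^2=T_tE$, whence $X_u=0$ and the first formula follows.
The coefficients of $u_x^2$, $u_x$ and $1$ then give $U_{uu}=0$ and the other two formulas.
\end{proof}

Thus the \emph{quasilinear} ($E_u\ne0$) and \emph{semilinear} ($E_u=0$) equations are never equivalent. Moreover,
\begin{gather}
E_u\ne0\colon\quad X_t=0,\quad \tilde M=M,\quad\text{where}\quad M:=(E/E_u)_u;\label{invQ}\\
E_u=0\colon\quad X_x^2U^1\tilde W=W,\quad\text{where}\quad W:=F_{uu}.\label{invS}
\end{gather}
The transformations
\[
\tilde t=\delta_1t+\delta_2,\quad \tilde x=X(x),\quad \tilde u=U^1(x)u+U^0(x),\qquad \delta_1X_xU^1\ne0,
\]
apply to every equation of class~\eqref{im}. They form its equivalence group~$G^\sim$ (see note~\ref{Ngroup}).
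An admissible transformation belongs to $G^\sim$ if and only if it maps $\p_t$ to a constant multiple of~$\p_{\tilde t}$,
since both conditions mean that $T_{tt}=X_t=U_t=0$.

We will use the following \emph{straightening}. If $\xi_0(x)\ne0$ and $\eta_0(x,u)$ is affine in $u$,
then $\xi_0U_x+\eta_0U_u=0$ splits into two linear ODEs for $U^1(x)$ and $U^0(x)$.
Hence an element of $G^\sim$ that changes only $u$ maps $\xi_0\p_x+\eta_0\p_u$ to $\xi_0\p_x$.

\section{Lie symmetries}\label{S3}

Let $\g$ be the maximal Lie invariance algebra of an equation~\eqref{im}. By lemma~\ref{L1} its elements have the form
\[
Q=\tau(t)\p_t+\xi(t,x)\p_x+\eta\p_u,\qquad \eta=\eta^1(t,x)u+\eta^0(t,x).
\]
The invariance criterion is the infinitesimal form of~\eqref{trEK} and~\eqref{trF}:
\begin{gather}
\xi E_x+\eta E_u=(\tau_t-2\xi_x)E,\label{D1}\\
(\xi K)_x=\xi_{xx}-2\eta^1_x-E\xi_t,\label{D2}\\
\xi F_x+\eta F_u+(2\xi_x-\eta^1)F=E\eta_t-\eta_{xx}-K\eta_x.\label{D3}
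\end{gather}
Always $\p_t\in\g$, and we speak of an \emph{extension} if $\g\ne\langle\p_t\rangle$.

To handle powers and exponentials together, for a constant $\mu$ we put
\[
\Lambda=u^{1/\mu},\quad\psi=\mu u\quad(\mu\ne0,\ u>0),\qquad\qquad \Lambda=e^u,\quad\psi=1\quad(\mu=0).
\]
With $Z=\psi\p_u$ we have $Z\Lambda=\Lambda$ and $\psi_u=\mu$. We also put
\begin{gather*}
D_0=2t\p_t+x\p_x,\qquad Y_0=t\p_t+Z,\\
D_\varepsilon=e^{-2\varepsilon t}(x\p_x-\varepsilon\p_t),\qquad Y_\varepsilon=e^{\varepsilon t}(\p_t+\varepsilon Z)\qquad(\varepsilon=\pm1).
\end{gather*}

\begin{theorem}\label{T1}
An equation of class~\eqref{im} has an extension if and only if it is $G^\sim$-equivalent to an equation of table~1.
The algebra $\g$ of the latter is spanned by $\p_t$ and the listed operators.
\end{theorem}

\begin{table}[ht]\centering\footnotesize\renewcommand{\arraystretch}{1.45}
\textbf{Table 1.} The group classification of the class $E(x,u)u_t=u_{xx}+K(x)u_x+F(x,u)$.\\[1.5ex]
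\begin{tabular}{|c|c|c|c|l|c|}
\hline
N&$E$&$K$&$F$&\hfil Operators besides $\p_t$&$\dim\g$\\\hline
1&1&$\kappa$&$B(u)$&$\p_x$&2\\
2&1&$\delta x$&$B(u)$&$e^{-\delta t}\p_x$&2\\
3&1&$\kappa x^{-1}+\varepsilon x$&$x^{-2}B(u)$&$D_\varepsilon$&2\\
4&1&0&$\delta u\ln u+p(x)u$&$e^{\delta t}u\p_u$&2\\
5&1&$\varepsilon x+\kappa$&$(\delta\Lambda+2\varepsilon)\psi$&$e^{-\varepsilon t}\p_x,\ \ D_\varepsilon-\kappa t\p_x-2e^{-2\varepsilon t}Z$&3\\
6&1&$\kappa x^{-1}$&$-2(\kappa+1)x^{-2}u\ln u+\varepsilon x^2u$&$\tau\p_t+\frac12\tau_tx\p_x-\frac18\tau_{tt}x^2u\p_u$&3\\
7&1&0&$\delta u\ln u+(cx^2+\kappa x)u$&$\sigma\p_x+(\zeta-\frac12\sigma_tx)u\p_u$&4\\\hline
8&$e^{ax}C(u)$&$\kappa$&$B(u)$&$at\p_t+\p_x$&2\\
9&$\Lambda$&$\kappa$&$(\varepsilon\Lambda+p(x))\psi$&$Y_\varepsilon$&2\\
10&$C(u)$&0&0&$\p_x,\ \ D_0$&3\\
11&$\Lambda$&0&$\delta\Lambda^\nu\psi$&$\p_x,\ \ 2(\nu-1)t\p_t+\nu x\p_x-2Z$&3\\
12&$\Lambda$&0&$(\varepsilon\Lambda+\delta)\psi$&$Y_\varepsilon,\ \ \p_x$&3\\
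13&$\Lambda$&0&$(\varepsilon\Lambda+cx^{-2})\psi$&$Y_\varepsilon,\ \ x\p_x-2Z$&3\\
14&$\Lambda$&1&$(\varepsilon\Lambda+c)\psi$&$Y_\varepsilon,\ \ \p_x$&3\\
15&$\Lambda$&0&$\varepsilon\Lambda\psi$&$Y_\varepsilon,\ \ \p_x,\ \ x\p_x-2Z$&4\\
16&$\Lambda$&0&$\varepsilon\Lambda\psi$&$Y_\varepsilon,\ \ \p_x,\ \ x\p_x-2Z,\ \ x^2\p_x-4xZ$&5\\\hline
\end{tabular}\\[1.5ex]
\parbox{155mm}{Here $\delta=\pm1$, $\varepsilon\in\{0,\pm1\}$, $C_u\ne0$, and $a$, $c$, $\kappa$, $\mu$, $\nu$ are constants.
Case~4: $p_{xxx}\ne0$. Case~5: $\varepsilon\kappa=0$, $\mu\ne-1$.
Case~6: $\kappa\ne-1$, and $\tau(t)$ is any solution of $\tau_{ttt}+16\varepsilon\tau_t=0$.
Case~7: $c\kappa=0$, and $(\sigma(t),\zeta(t))$ is any solution of $\sigma_{tt}-\delta\sigma_t+4c\sigma=0$, $\zeta_t-\delta\zeta=\kappa\sigma$.
Case~9: $\kappa=0$ if $\mu\ne-\frac14$ and $\kappa=1$ if $\mu=-\frac14$.
Case~10: $(C/C_u)_{uu}\ne0$. Case~11: $\nu\ne0,1$. Case~13: $c\ne0$.
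Cases~12, 13, 15: $\mu\ne-\frac14$. Cases~14, 16: $\mu=-\frac14$.
From cases 1--3, 8 and~9 we exclude the equations that are $G^\sim$-equivalent to a case with larger $\dim\g$.}
\end{table}

Substitution into \eqref{D1}--\eqref{D3} shows that the listed operators are symmetries.
Completeness and maximality are proved in the next two subsections.

\subsection{Group classification of the quasilinear equations}\label{SQ}

Let $E_u\ne0$. Equation~\eqref{D2} gives $\xi_t=0$ and then $\eta^1_{tx}=0$.

\emph{Step 1: a gauge for constant $M$.} If $M=\mu$ is constant, then $E/E_u=\mu u+\chi(x)$.
A shift and reflection of $u$ for $\mu\ne0$, or the change $\tilde u=u/\chi$ for $\mu=0$, gives $E=f(x)\Lambda$.
A change of $x$ and of the sign of $t$ makes $f=1$.
The gauge $E=\Lambda$ is preserved by the elements of $G^\sim$ with $\delta_1>0$ and $\Lambda(\tilde u)=\delta_1X_x^{-2}\Lambda(u)$. For them
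\begin{equation}\label{gaugeK}
X_x\tilde K=K+(1+4\mu)X_{xx}/X_x.
\end{equation}
So we may take $K=\kappa$, where $\kappa=0$ if $\mu\ne-\frac14$ and $\kappa\in\{0,1\}$ if $\mu=-\frac14$.
Write $F=\psi R(x,u)$. Equations~\eqref{D1} and~\eqref{D2} become
$\eta=(\tau_t-2\xi_x)\psi$ and $\kappa\xi_x=(1+4\mu)\xi_{xx}$.
Thus $\xi$ is affine if $\mu\ne-\frac14$ and constant if $\kappa=1$. Equation~\eqref{D3} becomes
\begin{equation}\label{R}
\xi R_x+(\tau_t-2\xi_x)ZR+2\xi_xR=\tau_{tt}\Lambda+2\xi_{xxx}.
\end{equation}

\emph{Step 2: $M$ and $ZR/\Lambda$ are both constant.} Then $R=\varepsilon\Lambda+p(x)$,
and a choice of $\delta_1$ makes $\varepsilon\in\{0,\pm1\}$. Equation~\eqref{R} splits into
\[
\tau_{tt}=\varepsilon\tau_t,\qquad \xi p_x+2\xi_xp=2\xi_{xxx}.
\]
The first equation gives $\p_t$ and $Y_\varepsilon$. If no symmetry has $\xi\ne0$, we get case~9. Suppose that one does.
If $\mu\ne-\frac14$, then $\xi^2p$ is constant with $\xi$ affine. After an affine change of $x$,
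the function $p$ is $\delta$, $cx^{-2}$ or $0$, and $\xi$ runs through $\langle1\rangle$, $\langle x\rangle$ or $\langle1,x\rangle$, respectively.
These are cases~12, 13 and~15. If $\kappa=1$, then $p$ is constant, which is case~14.
If $\mu=-\frac14$ and $\kappa=0$, take a positive solution of $\rho_{xx}+\mu p\rho=0$.
The transformation with $X_x=\rho^{-2}$, $\tilde u=u/\rho$ keeps the gauge and makes $p=0$. Then $\xi_{xxx}=0$, which is case~16.

\emph{Step 3: all the other equations.} We claim that for them
\begin{equation}\label{rigid}
\tau_{tt}=\eta_t=0\quad\text{for all }Q\in\g,\qquad\text{and}\qquad \xi=0\quad\text{only for }Q\in\langle\p_t\rangle.
\end{equation}
Let $M$ be constant. The $t$-derivative of~\eqref{R} is $\tau_{tt}ZR=\tau_{ttt}\Lambda$.
As $ZR/\Lambda$ is not constant, $\tau_{tt}=0$, and hence $\eta_t=0$.
For $\xi=0$ equation~\eqref{R} gives $\tau_tZR=0$, so $\tau_t=\eta=0$.

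Let $M$ be nonconstant. The $t$-derivative of~\eqref{D1} is $\eta_tE_u=\tau_{tt}E$.
If $\tau_{tt}\ne0$, then $M=\eta^1_t/\tau_{tt}$ is independent of $x$ and $u$, a contradiction. Hence $\tau_{tt}=\eta_t=0$.
For $\xi=0$ we have $\eta^1_x=0$ and $\eta E_u=\tau_tE$, and the same argument gives $\tau_t=\eta=0$. This proves~\eqref{rigid}.

An extension is therefore given by an operator $at\p_t+\xi(x)\p_x+\eta(x,u)\p_u$ with $\xi\ne0$.
Straightening and a change of $x$ turn it into $at\p_t+\p_x$.
Then \eqref{D1}--\eqref{D3} read $E_x=aE$, $K_x=F_x=0$, which is the form of case~8.

\emph{Step 4: further extensions in step~3.} Let $M$ be nonconstant, and use the form of case~8.
Equation~\eqref{D1} reads $\eta=(\tau_t-2\xi_x-a\xi)C/C_u$. Since $C/C_u$ is not affine, $\eta=0$, and there remains
\begin{equation}\label{eta0}
\tau_t=2\xi_x+a\xi,\qquad \xi_{xx}=\kappa\xi_x,\qquad \xi_xB=0.
\end{equation}
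If $\dim\g>2$, some symmetry has $\xi_x\ne0$, so $B=0$ and $a=-2\kappa$.
The change of $x$ with $X_x=e^{-\kappa x}$ makes $a=\kappa=0$. Now~\eqref{eta0} gives exactly the algebra of case~10.

Let $M$ be constant and $\dim\g>2$, and use the gauge of step~1.
By~\eqref{rigid} the fields $\xi\p_x$ form a Lie algebra of dimension at least two, so $\kappa=0$.
For $\mu\ne-\frac14$ this algebra is $\langle\p_x,x\p_x\rangle$.
For $\mu=-\frac14$ it is finite-dimensional, because~\eqref{R} with $u$ fixed is a third-order linear ODE for $\xi$ with one constant parameter~$\tau_t$.
By Lie's theorem~\cite[chapter~2]{Olver}, a nonzero finite-dimensional Lie algebra of vector fields on the line is,
in a suitable coordinate near a generic point, $\langle\p_x\rangle$, $\langle\p_x,x\p_x\rangle$ or $\langle\p_x,x\p_x,x^2\p_x\rangle$.
By~\eqref{gaugeK} every change of $x$ is available in our gauge.

So for any $\mu$ we may assume that there are symmetries with $\xi=1$ and with $\xi=x$.
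Their commutator has $\xi=1$ and $\tau_t=0$, whence $R_x=0$ by~\eqref{R}.
The symmetry with $\xi=x$ gives $(\tau_t-2)ZR+2R=0$. Hence $R=c\Lambda^\nu$,
where $c\ne0$ and $\nu\ne0,1$ because $ZR/\Lambda$ is not constant. A scaling makes $c=\delta$.
Equation~\eqref{R} now reduces to $\nu\tau_t=2(\nu-1)\xi_x$, which gives case~11 and its algebra.

\subsection{Group classification of the semilinear equations}

Let $E_u=0$. Using $G^\sim$, we set $E=1$ and $K=0$. Equations~\eqref{D1} and~\eqref{D2} give
\[
\xi=\tfrac12\tau_tx+\sigma(t),\qquad \eta^1=-\tfrac18\tau_{tt}x^2-\tfrac12\sigma_tx+\zeta(t).
\]
The first two $u$-derivatives of~\eqref{D3} are
\begin{equation}\label{W}
\xi F_{xu}+\eta W+\tau_tF_u=\eta^1_t-\eta^1_{xx},\qquad \xi W_x+(\eta W)_u+\tau_tW=0,
\end{equation}
where $W=F_{uu}\ne0$.

\begin{lemma}\label{L2}
Suppose that $Q\in\g$ has $\xi\ne0$ and $[\p_t,Q]\in\langle\p_t,Q\rangle$.
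Then $G^\sim$ brings the equation and the span $\langle\p_t,Q\rangle$ to the form of case~1 or~2 if $\tau_t=0$, and to the form of case~3 otherwise.
\end{lemma}

\begin{proof}
If $[\p_t,Q]=\lambda Q+c\p_t$, then $\xi=e^{\lambda t}\xi_0(x)$ and $\eta=e^{\lambda t}\eta_0(x,u)$.
After a shift of $x$ and a rescaling of $Q$, we have $\xi_0=1$ if $\tau_t=0$ and $\xi_0=x$ otherwise.
Straightening makes $\eta=0$, keeping $E=1$ but not $K=0$.
Equations~\eqref{D2} and~\eqref{D3} become $(\xi_0K)_x=-\lambda\xi_0$ and $(\xi_0^2F)_x=0$.
Thus either $K=\kappa-\lambda x$, $F=B(u)$, or $K=\kappa/x-\lambda x/2$, $F=x^{-2}B(u)$.
A scaling normalizes $\lambda$. In the first alternative a shift of $x$ removes $\kappa$ if $\lambda\ne0$.
\end{proof}

We call an equation \emph{logarithmic} if it is $G^\sim$-equivalent to
\begin{equation}\label{log}
u_t=u_{xx}+h(x)u\ln u+p(x)u,\qquad h\ne0.
\end{equation}

\begin{lemma}\label{L3}
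If $h$ is constant, equation~\eqref{log} reduces to case~4 or~7.
Otherwise it has an extension if and only if, after a shift and reflection of $x$,
\[
h=\frac\gamma{x^2},\quad p=p_2x^2+p_0+\frac{2l\ln x+p_{-2}}{x^2},\quad p_0^2+16b^2p_2=0,\quad\text{where}\quad b:=\frac{\gamma+2}8-\frac l\gamma
\]
and $\gamma$, $l$, $p_i$ are constants. It then reduces to case~3 if $b\ne0$ and to case~6 if $b=0$.
\end{lemma}

\begin{proof}
The second equation of~\eqref{W} with $W=h/u$ gives $\eta^0=0$, and~\eqref{D3} splits into
\begin{equation}\label{logdet}
\xi h_x+\tau_th=0,\qquad \xi p_x+\tau_tp+h\eta^1=\eta^1_t-\eta^1_{xx}.
\end{equation}
A constant $h$ is scaled to $\delta$. Then $\tau_t=0$ and
$\sigma p_x=-\frac12(\sigma_{tt}-\delta\sigma_t)x+\zeta_t-\delta\zeta$.
If $p_{xxx}\ne0$, then $\sigma=0$, which gives case~4.
If $p_{xxx}=0$, a shift of $x$ and a scaling of $u$ make $p=cx^2+\kappa x$ with $c\kappa=0$, which gives case~7.

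Let $h_x\ne0$. If $\xi=0$, then $\tau_t=0$ and $h\zeta=\zeta_t$, so $Q\in\langle\p_t\rangle$.
An extension thus has $\xi\ne0$ and $(\xi^2h)_x=0$. We may therefore take $h=\gamma x^{-2}$, $x>0$, and then $\sigma=0$ for all symmetries.
The second equation of~\eqref{logdet} becomes
\[
\tau_t\bigl(\tfrac12xp_x+p\bigr)=-\tfrac18\tau_{ttt}x^2+\zeta_t+\tfrac18(\gamma+2)\tau_{tt}-\gamma\zeta x^{-2}.
\]
For $\tau_t\ne0$ it forces $\frac12xp_x+p=2p_2x^2+p_0+lx^{-2}$, which is the stated form of $p$. It then splits into
\[
\tau_{ttt}=-16p_2\tau_t,\qquad \gamma\zeta=-l\tau_t,\qquad b\tau_{tt}=p_0\tau_t.
\]
This system has a solution with $\tau_t\ne0$ exactly when $p_0^2+16b^2p_2=0$.
If $b\ne0$, then $\dim\g=2$ and lemma~\ref{L2} applies.
If $b=0$, then $p_0=0$ and $\dim\g=3$. The substitution $u=c_0x^{\kappa/2}\tilde u$ with $\kappa=-1-\gamma/2$ cancels the term with $\ln x$,
and a choice of $c_0>0$ cancels the term with $x^{-2}\tilde u$. Scaling $p_2$ to $\varepsilon$, we get case~6.
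\end{proof}

\begin{lemma}\label{L4}
If the equation is not logarithmic, then a symmetry is determined by the values of $\tau$, $\tau_t$ and $\sigma$ at any one point $t_0$,
and its component $\tau$ is analytic. In particular, $\dim\g\leqslant3$.
\end{lemma}

\begin{proof}
Let $\mathcal V\subset\mathbb R^5$ be the span of the tuples $(\tau_t,\sigma,\tau_{tt},\sigma_t,\zeta)(t)$ over all $Q\in\g$ and all $t$.
Each tuple in $\mathcal V$ defines polynomials $\xi(x)$ and $\eta^1(x)$.
By linearity they satisfy the second equation of~\eqref{W} with some $\eta^0(x)$.

Suppose that a nonzero tuple in $\mathcal V$ has $\tau_t=\sigma=0$. Then $\eta^1\ne0$ and $(\eta W)_u=0$, so $W=h(x)/(u+\chi(x))$.
The change $\tilde u=\pm(u+\chi)$ affects neither the gauge nor $\mathcal V$, and gives $F=hu\ln u+p(x)u+r(x)$.
Now $\eta^0=0$ for all symmetries by~\eqref{W}, and the $u$-free part of~\eqref{D3} is $\xi r_x+(\tau_t-\eta^1)r=0$.
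This relation extends by linearity to $\mathcal V$, and for our tuple it gives $r=0$. So the equation is logarithmic, a contradiction.

Hence on $\mathcal V$ the last three entries are linear functions of the first two.
In particular, $(\tau_t,\sigma)$ solves a linear first-order system with constant coefficients, and $\tau$ is analytic.
If $\tau_t$ and $\sigma$ vanish at $t_0$, then $\tau_t=\sigma=\zeta=0$ identically, and the first equation of~\eqref{W} gives $\eta^0=0$.
\end{proof}

It remains to consider the non-logarithmic equations. By lemma~\ref{L4}, every symmetry outside $\langle\p_t\rangle$ has $\xi\ne0$.
If $\dim\g=2$, lemma~\ref{L2} gives one of cases 1--3.

Let $\dim\g=3$. Choose $Q_1,Q_2\in\g$ for which $(\tau,\tau_t,\sigma)(t_0)$ equals $(0,1,0)$ and $(0,0,1)$, respectively.
With dots for $t$-derivatives, their commutator has
\[
\tau=\tau_1\dot\tau_2-\tau_2\dot\tau_1,\qquad
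\sigma=\tau_1\dot\sigma_2-\tau_2\dot\sigma_1+\tfrac12(\sigma_1\dot\tau_2-\sigma_2\dot\tau_1).
\]
Its data at $t_0$ are $(0,0,-\frac12)$, so $[Q_1,Q_2]=-\frac12Q_2$ by lemma~\ref{L4}.
If $\tau_2$ had a zero of finite order $j$ at $t_0$, the leading terms of $\tau_1\dot\tau_2-\tau_2\dot\tau_1=-\frac12\tau_2$
would give $j-1=-\frac12$. Hence $\tau_2=0$.
The symmetries with $\tau=0$ form an ideal, which is $\langle Q_2\rangle$ by lemma~\ref{L4}.
By lemma~\ref{L2} we may assume that
\[
K=\varepsilon x+\kappa,\quad \varepsilon\kappa=0,\quad F=B(u),\quad Q_2=e^{-\varepsilon t}\p_x.
\]
Let $\tau$, $\xi$, $\eta$ now be the components of $Q_1$. Since $\langle Q_2\rangle$ is an ideal, $\eta_x=0$.
The coefficient of $x$ in~\eqref{D2} then gives $\tau_{tt}=-2\varepsilon\tau_t$.
So $[\p_t,Q_1]+2\varepsilon Q_1$ has a constant $t$-component and lies in $\langle\p_t,Q_2\rangle$, whence $\eta_t=-2\varepsilon\eta$.
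Therefore $\eta=-\tau_t\psi(u)$ for an affine function $\psi$ with constant coefficients, and~\eqref{D3} reads
\[
(1+\psi_u)B-\psi B_u=2\varepsilon\psi.
\]
As $B\ne0$, we have $\psi\ne0$, and an affine change of $u$ brings $\psi$ to our standard form.
The solution is $B=(c\Lambda+2\varepsilon)\psi$. The condition $B_{uu}\ne0$ means that $c\ne0$ and $\mu\ne-1$.
A scaling or shift of $u$ makes $c=\delta$, which gives case~5.

Finally, for a logarithmic equation $1/W$ is affine and nonconstant in $u$, by~\eqref{invS}.
This never holds in case~5, so its algebra is maximal by lemma~\ref{L4}. Theorem~\ref{T1} is proved.\qed

\begin{note}
The algebra of case~6 is $\mathrm{sl}(2,\mathbb R)$, which has no two-dimensional abelian subalgebra.
These equations are therefore not equivalent to constant coefficient ones,
unlike all equations of class~\eqref{power} with three-dimensional algebras~\cite{VPS2009}.
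The member $u_t=u_{xx}-2x^{-2}u\ln u$ belongs to the class studied in~\cite{VZ}.
Its symmetry $t^2\p_t+tx\p_x-\frac14x^2u\p_u$ is missing from the table of that paper.
\end{note}

\section{Additional equivalence transformations}\label{S4}

The following transformations do not belong to $G^\sim$. Each of them removes the indicated nonzero parameter
and leaves the case number unchanged, as one checks with~\eqref{trEK} and~\eqref{trF}. Variables not shown are unchanged.
\[
\begin{array}{lll}
\text{cases 1, 5},&\kappa\colon&\tilde x=x+\kappa t;\\[.6ex]
\text{case 3},&\varepsilon\colon&\tilde t=\frac\varepsilon2e^{2\varepsilon t},\quad\tilde x=e^{\varepsilon t}x;\\[.6ex]
\text{case 5},&\varepsilon\colon&\tilde t=\frac\varepsilon2e^{2\varepsilon t},\quad\tilde x=e^{\varepsilon t}x,\quad\Lambda(\tilde u)=e^{-2\varepsilon t}\Lambda(u);\\[.6ex]
\text{case 6},&\varepsilon\colon&\tilde t=T(t),\quad\tilde x=\sqrt{T_t}\,x,\quad\tilde u=e^{\beta(t)x^2}u;\\[.6ex]
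\text{case 7},&\kappa\colon&\tilde x=x-2\delta\kappa t,\quad\tilde u=e^{\delta\kappa(x+\kappa)}u;\\[.6ex]
\text{cases 9, 12--16},&\varepsilon\colon&\tilde t=-\varepsilon e^{-\varepsilon t},\quad\Lambda(\tilde u)=e^{-\varepsilon t}\Lambda(u).
\end{array}
\]
In case~6, $\beta_t+4\beta^2+\varepsilon=0$, $T_{tt}=-8\beta T_t$ and $T_t>0$.

By the \emph{reduced list} we mean table~1 with $\varepsilon=0$ throughout and with $\kappa=0$ in cases~1, 5 and~7.
No further additional equivalences exist.

\begin{theorem}\label{T2}
Every equation of class~\eqref{im} with an extension is point-equivalent to an equation of the reduced list.
Two equations of the reduced list are point-equivalent if and only if they belong to the same case and are $G^\sim$-equivalent.
\end{theorem}

\begin{proof}
Only the ``only if'' part remains. Let $\varphi$ map one equation of the reduced list to another,
and let $Q_\varphi\in\g$ be the preimage of $\p_{\tilde t}$. Recall that $\varphi\in G^\sim$ if $Q_\varphi\in\langle\p_t\rangle$.

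\emph{Quasilinear equations.} By~\eqref{invQ}, $\varphi$ preserves $M$ and the subalgebra $\mathfrak s$ defined by $\xi=0$.
This subalgebra is either $\langle\p_t\rangle$ or $\langle\p_t,Y_0\rangle$, and the derived algebra of the latter is $\langle\p_t\rangle$.
Hence $\varphi\in G^\sim$.
The pair $(\dim\g,\dim\mathfrak s)$ separates all cases except within the groups $\{10,11\}$ and $\{12,13,14\}$.
The invariant $M$ separates 10 from 11, and 14 from 12 and 13.
In cases~12 and~13, formula~\eqref{gaugeK} shows that $X$ is affine, and then~\eqref{trF} gives $X_x^2\tilde R=R$.
Thus $R=\delta$ cannot be mapped to $\tilde R=c\tilde x^{-2}$.

\emph{Semilinear equations.} By lemma~\ref{L1}, $\varphi$ preserves the ideals $\g_0$ and $\g_{00}$ defined by $\tau=0$ and by $\tau=\xi=0$.
In cases 1--7 the triple $(\dim\g,\dim\g_0,\dim\g_{00})$ equals, respectively,
\[
(2,1,0),\ \ (2,1,0),\ \ (2,0,0),\ \ (2,1,1),\ \ (3,1,0),\ \ (3,0,0),\ \ (4,3,1).
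\]
The algebra is abelian in case~1 and not in case~2. So the case number is preserved. Note also that $X_x^2=T_t$.

In cases~1 and~5 the span $\langle\p_t,\p_x\rangle$ is preserved, being $\g$ or its derived algebra.
Hence $U_t=U_x=0$. Also $X_x$ is constant, since $\g_0=\langle\p_x\rangle$. Then~\eqref{trEK} gives $X_t=0$, so $\varphi\in G^\sim$.
In case~3 the derived algebra is $\langle\p_t\rangle$, so again $\varphi\in G^\sim$.

In cases~2 and~4, $Q_\varphi$ is proportional to $\p_t+cQ'$, where $Q'$ is the listed operator and $[\p_t,Q']=\pm Q'$.
A symmetry transformation from the flow of $Q'$ maps $\p_t$ to $\p_t+cQ'$. Its composition with $\varphi$ belongs to $G^\sim$.

In cases~6 and~7, $W=h(x)/u$, and~\eqref{invS} gives $X_x^2\tilde h=h$.
In case~6 this implies $\tilde\kappa=\kappa$, because $X$ is affine in $x$.
In case~7 it implies $\tilde\delta=\delta$ and $T_t=1$, so $Q_\varphi\in\p_t+\g_0$.
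As $\g_0/\g_{00}$ is abelian, $\operatorname{ad}Q_\varphi$ and $\operatorname{ad}\p_t$ induce the same operator on it.
Comparing determinants gives $4\tilde c=4c$. In both cases the two equations coincide.
\end{proof}

\section{Classification of admissible transformations}\label{S5}

The admissible transformations can be read off from the algebras in table~1.
Call a symmetry $Q$ \emph{temporal} if $\tau\ne0$ and, for a quasilinear equation, also $\xi=0$.

\begin{theorem}\label{T3}
Fix an equation of class~\eqref{im}, and consider the admissible transformations $\varphi$ starting from it.
The preimages $Q_\varphi$ of $\p_{\tilde t}$ are exactly its temporal symmetries.
Two transformations $\varphi$ and $\varphi'$ satisfy $\langle Q_\varphi\rangle=\langle Q_{\varphi'}\rangle$ if and only if $\varphi'\circ\varphi^{-1}\in G^\sim$.
In particular, admissible transformations outside $G^\sim$ exist exactly for the equations $G^\sim$-equivalent to cases 1--7, 9 and 12--16.
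\end{theorem}

\begin{proof}
The symmetry $Q_\varphi$ has $\tau=1/T_t$ and $\xi=-X_t/(T_tX_x)$, so it is temporal by~\eqref{invQ}.
Conversely, given a temporal $Q$, solve the linear equations
\[
\tau T_t=1,\quad \tau X_t+\xi X_x=0,\quad \tau U^i_t+\xi U^i_x+\eta^iU^1=0,\quad i=0,1,
\]
with $X_xU^1\ne0$. The resulting transformation maps $Q$ to $\p_{\tilde t}$.
The coefficients of the new equation are given by~\eqref{trEK} and~\eqref{trF}.
They do not depend on $\tilde t$, since the equation admits $\p_{\tilde t}$, and $\tilde K$ does not depend on $\tilde u$, since $E_uX_t=0$.
Nonlinearity is preserved by~\eqref{trEK} and~\eqref{invS}. So the new equation belongs to class~\eqref{im}.
The second assertion is the characterization of $G^\sim$ in section~\ref{S2}. The third follows from table~1.
\end{proof}

\begin{note}\label{Ngroup}
The equation $u_t=u_{xx}+xu\ln u$ has no extension, by lemma~\ref{L3}.
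By theorem~\ref{T3}, no transformation outside $G^\sim$ can therefore be applied to the whole class.
\end{note}

\section{Group classification of class~(\ref{initial})}\label{S6}

\begin{theorem}\label{T4}
Every equation of class~\eqref{im} with an extension is point-equivalent to an equation of class~\eqref{initial}.
Consequently, up to point transformations, the extensions for nonlinear equations of class~\eqref{initial}
are exactly the sixteen pairwise inequivalent cases of the reduced list.
\end{theorem}

\begin{proof}
All equations of the reduced list have the form~\eqref{sep}, except for those of cases~4 and~7.
These have the form~\eqref{log} with $h=\delta$. Take a positive solution of $\rho_{xx}+\delta\rho\ln\rho+p\rho=0$.
The substitution $u=\rho v$ gives the separable equation $v_t=v_{xx}+2(\rho_x/\rho)v_x+\delta v\ln v$. It remains to apply theorem~\ref{T2}.
\end{proof}

Next we show how to recognize an extension from the coefficients of~\eqref{sep}.
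Call the pair $(C,B)$ \emph{exceptional} if, up to an affine change of $u$ and constant factors, it is one of
\[
\text{(a)}\ \ \bigl(\Lambda^k,\,(\alpha\Lambda^\nu+\beta)\psi\bigr),\qquad
\text{(b)}\ \ (1,\,u^2+\beta),\qquad
\text{(c)}\ \ (\Lambda^k,\,\psi\ln\Lambda),
\]
where $\mu\in\{0,1\}$ and $k$, $\nu$, $\alpha$, $\beta$ are constants.
In the variables of class~\eqref{initial}, type~(c) means $(A,B)=(u^n,u^{n+1}\ln u)$ or $(e^u,ue^u)$.

\begin{theorem}\label{T5}
Consider a nonlinear equation~\eqref{sep}.
\begin{enumerate}\itemsep=0ex
\item If $(C,B)$ is not exceptional, then there is an extension if and only if an element of $G^\sim$ with $\tilde u=u$
reduces the equation to one of cases 1, 2, 3, 8 and~10.
\item For types {\rm(a)} and {\rm(b)}, an element of $G^\sim$ makes $\beta=0$ and keeps the equation separable.
The functions $A$ and $B$ of a preimage in class~\eqref{initial} are then both powers or both exponentials.
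\item For type {\rm(c)} with $k\ne0$, change $x$ so that $h=\delta$. There is an extension if and only if
\[
f_x/f=a-k\theta,\qquad K=\kappa-2\mu\theta,\qquad \theta_{xx}+(\kappa-2\mu\theta)\theta_x+\delta\theta=0
\]
for some function $\theta(x)$ and constants $a$, $\kappa$. Then $\g=\langle\p_t,\,at\p_t+\p_x+\theta Z\rangle$.
\item For type {\rm(c)} with $k=0$, change $t$ and $x$ so that $f=1$, and let $\rho=\exp(\frac12\int K\,dx)$.
The extensions are given by lemma~\ref{L3} with $p=-\rho_{xx}/\rho-h\ln\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show, in the manner of the furcate splitting of~\cite{PI}, that a symmetry with $\eta\ne0$ forces the pair to be exceptional.
If $C_u\ne0$, then by~\eqref{D1} the component $\eta$ is $C/C_u$ times a function of $(t,x)$.
If $C_u=0$ and $B_{uuu}\ne0$, the second $u$-derivative of~\eqref{D3} gives the same conclusion with $B_{uu}/B_{uuu}$ in place of $C/C_u$.
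If $C_u=B_{uuu}=0$, we have type~(b).
Outside type~(b) we may thus assume that $\eta=\theta(t,x)\psi$ and $C=\Lambda^k$ with $\mu\in\{0,1\}$.
For $B=\psi R(u)$, equations~\eqref{D1} and~\eqref{D3} become
\begin{gather}
k\theta=\tau_t-2\xi_x-\xi f_x/f,\label{s1}\\
h\theta\,ZR+(\xi h_x+2\xi_xh)R=f\theta_t\Lambda^k-\theta_{xx}-K\theta_x.\label{s2}
\end{gather}
If $k\theta_t\ne0$, then $\xi_t=0$ by~\eqref{D2} and $\theta_{tx}=0$ by~\eqref{s1}.
The $t$-derivative of~\eqref{s2} shows that $ZR$ is a constant multiple of $\Lambda^k$, which is type~(a).
Otherwise the right-hand side of~\eqref{s2} does not involve $u$.
At a point where $\theta\ne0$ we get $ZR=\nu R+\mathrm{const}$.
Hence $R=\alpha\Lambda^\nu+\beta$ or $R=\alpha\ln\Lambda+\beta$ with $\alpha\ne0$.
In the latter case a scaling or shift of $u$ removes $\beta$, which gives type~(c).

1. Here all symmetries have $\eta=0$, so by~\eqref{D1} an extension has $\xi\ne0$.
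If $C_u\ne0$, then $\xi=\xi(x)$ and $\tau_{tt}=0$. A change of $x$ gives the form of case~8, and~\eqref{eta0} leads to case~8 or~10.
If $C_u=0$, set $E=1$. Then $\xi$ is affine in $x$, and~\eqref{D3} gives $(\xi^2h)_x=0$.
So all symmetries have $\xi=\omega(t)\xi_0(x)$ with the same $\xi_0$, and~\eqref{D2} gives $\omega_t=\lambda\omega$ with the same constant $\lambda$.
Thus $\dim\g=2$, and the proof of lemma~\ref{L2} applies without any change of $u$.

2. For type~(a), the function $s=\ln\Lambda$ satisfies
$fe^{ks}s_t=s_{xx}+\mu s_x^2+Ks_x+h(\alpha e^{\nu s}+\beta)$.
Subtract from $s$ a solution of $\chi_{xx}+\mu\chi_x^2+K\chi_x+\beta h=0$.
For type~(b), take a stationary solution $\chi$ and a nonvanishing solution of $\rho_{xx}+K\rho_x+2h\chi\rho=0$.
The substitution $u=\chi+\rho v$ gives
\begin{equation}\label{toquad}
fv_t=v_{xx}+(K+2\rho_x/\rho)v_x+h\rho v^2.
\end{equation}
The assertion on $A=1/C$ and $B$ follows on passing to the unknown $\int C\,du$.

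3. Now $R=\ln\Lambda$, and every symmetry has $\eta=\theta\psi$ and $\xi_t=0$.
Equation~\eqref{s2} splits into $\xi_x=0$, $\theta_t=0$ and $\theta_{xx}+K\theta_x+\delta\theta=0$.
If $\xi=0$, then $\theta$ is constant by~\eqref{s1}, so $\theta=\tau_t=0$.
If $\xi=1$, equations~\eqref{s1} and~\eqref{D2} give the stated conditions with $a=\tau_t$.

4. Nonlinearity requires $\mu=1$, and then $\rho u$ satisfies~\eqref{log} with the stated $p$.
\end{proof}

\begin{note}
Part~2 leads to the classes whose coefficients $f$, $g$, $h$ are tabulated in~\cite{VJPS2007,VPS2009,VPS2011,VPS2012}.
Theorems~\ref{T1}--\ref{T5} do not rely on those tables. For type~(b) they need the addition made in proposition~\ref{P1} below.
\end{note}

\section{The quadratic source}\label{S7}

In~\cite{VPS2009} class~\eqref{power} with $m=2$ is mapped onto the class
\begin{equation}\label{HG}
w_t=w_{xx}+H(x)w^2+G(x),\qquad H\ne0,
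\end{equation}
whose admissible transformations were left for later study.
By~\eqref{trEK} and~\eqref{trF}, the elements of $G^\sim$ that connect two such equations form the group $G^\sim_{HG}$ of the transformations
$\tilde t=\delta_1^2t+\delta_2$, $\tilde x=\delta_1x+\delta_3$, $\tilde w=\delta_4w$.

\begin{corollary}\label{C1}
Admissible transformations of class~\eqref{HG} outside $G^\sim_{HG}$ exist exactly for the equations with
\[
H=\frac h\rho,\qquad G=ch\rho-\Bigl(\frac V{2H}\Bigr)_{xx}-\frac{V^2}{4H},\qquad V:=-\frac{\rho_{xx}}\rho,
\]
where $(h,\rho)=(1,\,ae^{rx^2+qx})$ or $(h,\rho)=(y^{-2},\,a|y|^ke^{ry^2})$, $y=x-x_0$, and $a\ne0$, $c$, $k$, $q$, $r$, $x_0$ are constants.
Modulo composition with $G^\sim_{HG}$, the admissible transformations starting from a given equation
correspond bijectively to the subalgebras $\langle Q\rangle\subset\g$ with $\tau\ne0$.
\end{corollary}

\begin{proof}
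By~\eqref{invS}, admissible transformations preserve the conditions $E_u=F_{uuu}=0$.
Every equation satisfying them is $G^\sim$-equivalent to one of the form~\eqref{HG}.
So theorem~\ref{T3} gives the last assertion, and shows that the equations in question are those with an extension.
By theorem~\ref{T1} these have the form of cases 1--3 with a quadratic $B$ (this includes case~5), that is,
\begin{equation}\label{quad}
u_t=u_{xx}+2(\rho_x/\rho)u_x+h(u^2+c)
\end{equation}
with $(h,\rho)$ as stated. The substitution $w=\rho u+V/(2H)$ gives the formulas for $H$ and $G$,
and the resulting family is invariant under $G^\sim_{HG}$.
\end{proof}

\begin{proposition}\label{P1}
Every equation~\eqref{quad} with $c>0$ has $\dim\g=2$ and is point-equivalent to an equation of class~\eqref{power} with $m=2$.
No real point transformation maps it to a case of extension in table~4 of~\cite{VPS2009}.
\end{proposition}

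\begin{proof}
The equivalence to an equation of class~\eqref{power} is given by~\eqref{toquad}.
Admissible transformations between quadratic equations are affine in $u$ and hence extend to all values of $u$.
They therefore preserve the existence of a solution invariant under the whole algebra $\g$.
Equation~\eqref{quad} admits $\p_t$ and an operator with $\xi\ne0$, $\eta=0$.
Such a solution would thus be a constant with $u^2+c=0$, and there is none for $c>0$.

On the other hand, $u=0$ is such a solution in the quadratic instance of case~5, so $\dim\g=2$.
An equation from table~4 of~\cite{VPS2009} equivalent to ours would then have $m=2$ and a two-dimensional algebra, spanned by the operators listed there.
All of them have $\eta^0=0$, so $u=0$ would again be an invariant solution.
\end{proof}

For example, let $\chi$ be a nonconstant solution of $\chi_{xx}+\chi^2+1=0$. The equation
\[
\chi_x^2u_t=(\chi_x^2u_x)_x+\chi_x^3u^2\qquad\text{admits}\qquad \p_x-\Bigl(1+\frac{\chi_{xx}}{\chi_x}u\Bigr)\p_u,
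\]
and $w=\chi+\chi_xu$ maps it to $w_t=w_{xx}+w^2+1$.
Such equations are present in the classification of class~\eqref{HG} in~\cite[table~2]{VPS2009}.
They were lost in the passage back to class~\eqref{power}, which involves square roots of expressions that can be negative.

\section{Conclusion}

Enlarging class~\eqref{initial} made its classification easier.
The equivalence group of the larger class is wide enough to straighten a symmetry, and a straightened symmetry separates the variables in the coefficients.
The remaining extensions are confined to power, exponential and logarithmic nonlinearities, and they too have separable representatives.
As a result, classes~\eqref{initial} and~\eqref{wide} have the same sixteen cases of extension up to point transformations.

We have not considered nonclassical symmetries, time-dependent coefficients, or a coefficient $K$ depending on $u$.
The last generalization covers nonlinear convection and diffusivities that do not factor as $g(x)A(u)$.
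There equation~\eqref{D2} no longer forces $\xi_t=0$ in the quasilinear case, so subsection~\ref{SQ} would need new arguments.

\begin{thebibliography}{99}\footnotesize\itemsep=-0.2ex

\bibitem{BLZ} P. Basarab-Horwath, V. Lahno, R. Zhdanov, The structure of Lie algebras and the classification problem for partial differential equations, Acta Appl. Math. {\bf 69} (2001), 43--94.

\bibitem{BD} Y. Bozhkov, S. Dimas, Enhanced group analysis of a semi-linear general bond-pricing equation, arXiv:1404.6463.

\bibitem{Dor} V.A. Dorodnitsyn, On invariant solutions of the equation of nonlinear heat conduction with a source, Zh. Vychisl. Mat. Mat. Fiz. {\bf 22} (1982), 1393--1400.

\bibitem{KS} J.G. Kingston, C. Sophocleous, On form-preserving point transformations of partial differential equations, J. Phys. A {\bf 31} (1998), 1597--1619.

\bibitem{Mag} B.A. Magadeev, On the group classification of nonlinear evolution equations, St. Petersburg Math. J. {\bf 5} (1994), 345--359.

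\bibitem{Olver} P.J. Olver, Equivalence, invariants, and symmetry, Cambridge University Press, Cambridge, 1995.

\bibitem{Ovs} L.V. Ovsiannikov, Group properties of nonlinear heat equation, Dokl. AN SSSR {\bf 125} (1959), 492--495.

\bibitem{PI} R.O. Popovych, N.M. Ivanova, New results on group classification of nonlinear diffusion--convection equations, J. Phys. A {\bf 37} (2004), 7547--7565.

\bibitem{SR} M. Singh, Radhika, Lie symmetry classification and group invariant solutions of generalized radial heat equation with nonlinear reaction source, arXiv:2605.30725.

\bibitem{VJPS2007} O.O. Vaneeva, A.G. Johnpillai, R.O. Popovych, C. Sophocleous, Enhanced group analysis and conservation laws of variable coefficient reaction--diffusion equations with power nonlinearities, J. Math. Anal. Appl. {\bf 330} (2007), 1363--1386.

\bibitem{fin} O.O. Vaneeva, A.G. Johnpillai, R.O. Popovych, C. Sophocleous, Group analysis of nonlinear fin equations, arXiv:math-ph/0610006.

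\bibitem{VPS2009} O.O. Vaneeva, R.O. Popovych, C. Sophocleous, Enhanced group analysis and exact solutions of variable coefficient semilinear diffusion equations with a power source, Acta Appl. Math. {\bf 106} (2009), 1--46; arXiv:0708.3457.

\bibitem{VPS2011} O.O. Vaneeva, R.O. Popovych, C. Sophocleous, Reduction operators of variable coefficient semilinear diffusion equations with an exponential source, arXiv:1010.2046.

\bibitem{VPS2012} O.O. Vaneeva, R.O. Popovych, C. Sophocleous, Extended group analysis of variable coefficient reaction--diffusion equations with exponential nonlinearities, J. Math. Anal. Appl. {\bf 396} (2012), 225--242; arXiv:1111.5198.

\bibitem{VZ} O. Vaneeva, A. Zhalij, Group classification of variable coefficient quasilinear reaction--diffusion equations, Publ. Inst. Math. (Beograd) {\bf 94(108)} (2013), 81--90; arXiv:1302.4915.

\bibitem{ZL} R.Z. Zhdanov, V.I. Lahno, Group classification of heat conductivity equations with a nonlinear source, J. Phys. A {\bf 32} (1999), 7405--7418.

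\end{thebibliography}
\end{document}
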